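# Least successor sets: a short proof of Goldblatt's bounded-circumference theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldblatt proved that $\mathrm{K4}\mathbb C_n$ is the logic of the finite transitive frames with no cycle longer than $n$. We give a one-page completeness proof with the same bound on the size of countermodels. The worlds are the consistent truth assignments to the subformulas of the given formula. Each world receives the first consistent set of successors in a fixed list, and we take the transitive closure. The proof uses no canonical model, no filtration lemma and no modification of clusters. The same construction yields Goldblatt's completeness theorems for extensions of these logics, his topological completeness theorem and his ultraproduct embedding theorem.

## 1. The theorem and its history

Formulas are built from variables by $\top,\neg,\wedge,\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$. A *logic* is a set of formulas that contains all tautologies and all instances of

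$$\mathrm K:\ \Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta),\qquad 4:\ \Box\alpha\to\Box\Box\alpha,$$

and is closed under modus ponens and necessitation. We do not require closure under substitution.

For $n\ge0$ and formulas $\theta_0,\dots,\theta_n$, put

$$D=\bigwedge_{i<j\le n}\neg(\theta_i\wedge\theta_j),\qquad P=\Diamond(\theta_1\wedge\Diamond(\theta_2\wedge\dots\wedge\Diamond(\theta_n\wedge\Diamond\theta_0)\cdots)).$$

For $n=0$ these are $\top$ and $\Diamond\theta_0$. The least logic containing all instances of the scheme

$$\mathbb C_n:\quad (D\wedge\Box D)\to\bigl(\Diamond\theta_0\to\Diamond(\theta_0\wedge\neg P)\bigr)$$

is called $\mathrm{K4}\mathbb C_n$.

A *cycle* of length $m\ge1$ in a frame $(W,R)$ consists of distinct points with $x_1R\cdots Rx_mRx_1$. The frame has *circumference at most $n$* if no cycle is longer than $n$. A *strictly ascending chain* is an infinite sequence with $x_mRx_{m+1}$ and not $x_{m+1}Rx_m$ for every $m$.

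**Theorem** (Goldblatt [8, Theorem 6.2 and the bound following it]). *Let $n\ge0$, and let $\varphi$ have $k$ subformulas. The following are equivalent.*

1. *$\varphi\in\mathrm{K4}\mathbb C_n$.*
2. *$\varphi$ is valid in all transitive frames of circumference at most $n$ that have no strictly ascending chain.*
3. *$\varphi$ is valid in all finite transitive frames of circumference at most $n$.*
4. *$\varphi$ is valid in all such frames with at most $2^k$ points.*

*In particular, $\mathrm{K4}\mathbb C_n$ has the finite model property and is decidable.*

### Previous proofs

Segerberg [12] proved the case $n=0$, which is the Gödel–Löb logic, and the reflexive version of $n=1$, which is Grzegorczyk's logic. Boolos [3] gives direct finite constructions for these two logics. The case $n=1$ is due to Amerbauer [1], with another proof by Gabelaia [7].

For arbitrary $n$, the simplest proof I know of is Goldblatt's, on which his sequel [9] also relies. It has four stages:

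- Build the canonical model and prove its truth lemma.
- Take a transitive filtration and apply the filtration lemma.
- For each cluster of the filtration, find a critical point of the canonical model that sees at most $n$ members of that cluster.
- Break up each cluster accordingly, check that the new relation is transitive, and prove by a third induction that truth is preserved.

Another route is to verify that $\mathrm{K4}\mathbb C_n$ is a subframe logic and apply Fine's theorem that transitive subframe logics have the finite model property ([6]; an algebraic proof is in [2]). This moves the work into a more difficult general theorem.

### What is new

The contribution is the proof. We replace the four stages by one definition, which produces the final model directly and does not mention $n$. Its verification takes one short modal derivation and one induction on formulas. The axiom $\mathbb C_n$ enters only through a generalisation of Löb's rule. Sections 2 and 3 prove the whole theorem and use no cited result.

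Some ingredients are borrowed. Using consistent conjunctions as worlds is standard [3, 10]. Describing a world by its type and the types it sees comes from Fine's normal forms [5, 11]. Minimising the set of visible types is the idea of Goldblatt's Lemma 6.1, where it is applied to each cluster of a model already built.

Here we minimise for each world, in one common linear order, *before* defining the relation. Oversized clusters then never arise. To my knowledge this construction is new.

## 2. Completeness

Fix a logic $L$. Write $\alpha\vdash\beta$ for $(\alpha\to\beta)\in L$, and call $\alpha$ *consistent* if $\neg\alpha\notin L$. We use the elementary laws of normal modal logic:

- $\Box$ and $\Diamond$ are monotone, and $\Box$ commutes with $\wedge$;
- $\Diamond\alpha\wedge\Box\beta\vdash\Diamond(\alpha\wedge\beta)$;
- if $\Diamond\alpha$ is consistent, so is $\alpha$.

**Lemma 1.** *If $L$ contains $\mathbb C_n$, then $L$ obeys the following rule.*

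> $(\rho_n)$ *If $\theta_0,\dots,\theta_n$ are pairwise inconsistent and $\theta_i\vdash\Diamond\theta_j$ for all $i,j\le n$, then $\theta_0$ is inconsistent.*

*Proof.* We have $D\wedge\Box D\in L$. Each $\theta_i\wedge\Diamond\theta_j$ is equivalent to $\theta_i$, so $P$ collapses from the inside out to $\Diamond\theta_1$, or is $\Diamond\theta_0$ if $n=0$. Hence $\theta_0\wedge\neg P$ is inconsistent. By $\mathbb C_n$, so is $\Diamond\theta_0$. Finally, $\theta_0\vdash\Diamond\theta_0$. ∎

### The model

Let $\Phi=\{\psi_1,\dots,\psi_k\}$ be closed under subformulas. An *atom* is a consistent conjunction $\pm\psi_1\wedge\dots\wedge\pm\psi_k$, where $\pm\psi$ is $\psi$ or $\neg\psi$. Let $W$ be the set of atoms, so $|W|\le2^k$. By propositional logic, distinct atoms are inconsistent with each other, and $\bigvee W\in L$. Also, for an atom $a$ and $\psi\in\Phi$, we have $a\vdash\psi$ iff $a\wedge\psi$ is consistent.

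For $S\subseteq W$, write $\Box S$ for $\Box\bigvee S$, with $\bigvee\varnothing=\bot$. List the subsets of $W$ in order of size, breaking ties arbitrarily, and let $\preceq$ be the resulting linear order.

> **Definition.** For $a\in W$, let $S_a$ be the first set $S$ in the list such that $a\wedge\Box S$ is consistent. Let $R$ be the transitive closure of $\{(a,b):b\in S_a\}$. Put $V(p)=\{a:a\vdash p\}$ and $M=(W,R,V)$.

The set $S_a$ exists because $\Box W\in L$.

**Lemma 2.** *If $b\in S_a$, then $a\wedge\Box S_a\vdash\Diamond(b\wedge\Box S_a)$, and $S_b\preceq S_a$.*

*Proof.* The formula $a\wedge\Box S_a\wedge\Box\neg b$ entails $a\wedge\Box(S_a\setminus\{b\})$, which is inconsistent by the choice of $S_a$. So $a\wedge\Box S_a\vdash\Diamond b$. Together with $\Box S_a\vdash\Box\Box S_a$, this gives the first claim. Its left side is consistent, so $b\wedge\Box S_a$ is consistent. Hence $S_b\preceq S_a$. ∎

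**Lemma 3.** *For $\psi\in\Phi$ and $a\in W$, we have $M,a\models\psi$ iff $a\vdash\psi$.*

*Proof.* We use induction on the formula. Variables and Boolean connectives are immediate. For $\Box\psi\in\Phi$, we must show that $a\vdash\Box\psi$ iff every $R$-successor of $a$ entails $\psi$.

Suppose $a\vdash\Box\psi$ and $b\in S_a$. Then $a\vdash\Box(\psi\wedge\Box\psi)$ by 4, and $a\wedge\Diamond b$ is consistent by Lemma 2. So $b\wedge\psi\wedge\Box\psi$ is consistent, which gives $b\vdash\psi$ and $b\vdash\Box\psi$. By iteration, every $R$-successor of $a$ entails $\psi$.

Conversely, if every $b\in S_a$ entails $\psi$, then $\Box S_a\vdash\Box\psi$. So $a\wedge\Box\psi$ is consistent, and $a\vdash\Box\psi$. ∎

**Lemma 4.** *If $L$ obeys $(\rho_n)$, then $(W,R)$ has circumference at most $n$.*

*Proof.* By Lemma 2, the sets $S_c$ never increase in the order $\preceq$ along a path of generating edges. They are therefore constant along a closed path. On a closed path through $a$ and $b$, the predecessor $c$ of $b$ has $b\in S_c$. Hence

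$$aRbRa\quad\Longrightarrow\quad b\in S_a=S_b. \tag{$*$}$$

Suppose distinct atoms $a_0,\dots,a_n$ lie on one cycle. By $(*)$, the sets $S_{a_i}$ all equal one set $S$, which contains every $a_j$. The formulas $\theta_i=a_i\wedge\Box S$ are consistent and pairwise inconsistent. Lemma 2 gives $\theta_i\vdash\Diamond\theta_j$ for all $i,j$. This contradicts $(\rho_n)$. ∎

**Proof of (4)⇒(1).** Take $L=\mathrm{K4}\mathbb C_n$, and let $\Phi$ be the set of subformulas of $\varphi$. Suppose $\varphi\notin L$. Since $\bigvee W\in L$, some atom does not entail $\varphi$. By Lemma 3, $\varphi$ is false at that atom. The frame $(W,R)$ is transitive and has at most $2^k$ points. By Lemmas 1 and 4, it has circumference at most $n$. ∎

## 3. Soundness

The implications (2)⇒(3)⇒(4) are immediate, since a finite transitive frame has no strictly ascending chain.

For (1)⇒(2), the formulas valid in a transitive frame form a logic, so only $\mathbb C_n$ needs checking. We shorten the argument of [8, Theorem 4.2].

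Suppose an instance of $\mathbb C_n$ fails at a point $x$ of a transitive model. Then every successor of $x$ satisfies $D$ and $\theta_0\to P$, and some successor satisfies $\theta_0$. Unfolding $P$ repeatedly gives a sequence

$$xRx_0Rx_1R\cdots\qquad\text{with}\qquad x_m\models\theta_{m\bmod(n+1)}.$$

By $D$, any $n+1$ consecutive terms $x_m,\dots,x_{m+n}$ are distinct. If $x_{m+n+1}Rx_m$ for some $m$, these terms form a cycle of length $n+1$. Otherwise $x_0,x_{n+1},x_{2(n+1)},\dots$ is a strictly ascending chain. In either case the frame is not among those in (2).

Decidability follows because (4) can be checked by a finite search. This completes the proof of the Theorem. ∎

## 4. Further consequences

This section is not needed for the Theorem. It shows that the construction also gives short proofs of the other principal results of [8].

### The rule is equivalent to the axiom

**Corollary 5.** *A logic contains $\mathbb C_n$ iff it obeys $(\rho_n)$.*

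*Proof.* One direction is Lemma 1. If $L$ obeys $(\rho_n)$, then Lemmas 3 and 4 refute each formula outside $L$ in a finite transitive frame of circumference at most $n$. By Section 3, no instance of $\mathbb C_n$ can be so refuted. ∎

For $n=0$ this is the familiar equivalence, over K4, of Löb's axiom and Löb's rule.

### Extensions

In [8, Section 7], the relation is redefined to handle reflexivity and linearity, and $\Phi$ is enlarged to control final clusters. Our definition needs neither change. A *non-degenerate final cluster* is a nonempty set $C$ each of whose points has successor set exactly $C$.

**Proposition 6.** *The model $M$ has the following properties.*

- **(T)** *If $L$ contains the scheme $\Box\alpha\to\alpha$, then $R$ is reflexive.*
- **(D)** *If $\Diamond\top\in L$, then $R$ is serial.*
- **(M)** *If $L$ contains the scheme $\Box\Diamond\alpha\to\Diamond\Box\alpha$, then $R$ is serial and all non-degenerate final clusters are singletons.*
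- **(E)** *If $\Box\bot\vee\Diamond\Box\bot\in L$, then there is no non-degenerate final cluster.*
- **(Lin)** *If $L$ is the set of formulas true throughout a transitive model $N$ that is connected (of any two distinct points, one sees the other), then $M$ is connected.*

*Proof.* (T) The formula $a\wedge\bigvee S_a$ is consistent, so $a\in S_a$.

(D) The formula $\Box\varnothing$ is inconsistent, so $S_a\ne\varnothing$.

(M), (E) Let $C$ be a non-degenerate final cluster. By $(*)$, $S_a=C$ for all $a\in C$. So $\gamma=\bigvee C\wedge\Box C$ is consistent, and by Lemma 2 it entails $\Diamond b$ for every $b\in C$. Since $\gamma\vdash\Box\gamma$, it also entails $\Box\Diamond b$.

Thus $\gamma\vdash\Diamond\top\wedge\Box\Diamond\top$, which is impossible in case (E). In case (M), for $b,c\in C$ we get

$$\gamma\vdash\Diamond\Box b\wedge\Box\Diamond c\vdash\Diamond\Diamond(b\wedge c),$$

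so $b=c$. In that case also $\Box\bot\vdash\Box\Diamond\top\vdash\Diamond\top$, so $\Diamond\top\in L$ and (D) applies.

(Lin) For each atom $a$, choose a point $x_a$ of $N$ satisfying $a\wedge\Box S_a$. If $a\ne b$, then $x_a\ne x_b$, so we may assume that $x_a$ sees $x_b$. Then $x_b\models b\wedge\bigvee S_a$, so $b\in S_a$. ∎

Each of the first four conditions is the standard one for a finite transitive frame to validate the corresponding axiom. So adding any combination of these axioms to $\mathrm{K4}\mathbb C_n$ preserves the finite model property, with the same bound $2^k$.

We may also add the scheme .3, namely $\Box(\alpha\wedge\Box\alpha\to\beta)\vee\Box(\beta\wedge\Box\beta\to\alpha)$, which is valid in connected frames. Here alone we use a standard fact about canonical models. Each non-theorem of a logic containing .3 fails in a connected transitive model $N$ of that logic, namely a point-generated submodel of its canonical model. Now apply (Lin) to $N$.

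### Topological completeness

Interpret $\Diamond$ as topological closure. A space is *hereditarily $(n+1)$-irresolvable* if no nonempty subspace has $n+1$ pairwise disjoint dense subsets. Let $\mathrm{S4}\mathbb C_n$ be $\mathrm{K4}\mathbb C_n$ extended by the scheme $\Box\alpha\to\alpha$.

**Corollary 7** ([8, Theorem 8.3]). *For $n\ge1$, the logic $\mathrm{S4}\mathbb C_n$ is valid in every hereditarily $(n+1)$-irresolvable space. Each non-theorem with $k$ subformulas fails in such a space with at most $2^k$ points.*

*Proof.* The formulas valid in such a space form a logic containing $\Box\alpha\to\alpha$. If $\theta_0,\dots,\theta_n$ satisfy the premises of $(\rho_n)$ in this logic, then under any valuation their truth sets are pairwise disjoint and dense in their union. So the union is empty. Thus the logic obeys $(\rho_n)$, and it contains $\mathbb C_n$ by Corollary 5.

A non-theorem fails in a model $M$ as above, which is reflexive by (T). Give $W$ the topology of $R$-upward closed sets, in which topological and relational truth agree. Every nonempty subspace has a maximal cluster. This cluster is relatively open, so it meets every dense subset of the subspace. It has at most $n$ points, so there cannot be $n+1$ disjoint dense subsets. ∎

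### Algebras

We allow the empty frame here, to cover the one-element algebra.

**Corollary 8** ([8, Theorem 9.2]). *Let $\mathcal K$ be the class of powerset algebras of finite transitive frames of circumference at most $n$. Every modal algebra $A$ validating $\mathrm{K4}\mathbb C_n$ satisfies the universal theory of $\mathcal K$, and so embeds in an ultraproduct of members of $\mathcal K$.*

*Proof.* Suppose a quantifier-free formula $\sigma$ is false in $A$ under an assignment $v$. Write each equation in $\sigma$ as $\psi=\top$, and let $\Phi$ consist of the subformulas of these $\psi$. The set $L=\{\psi:v(\psi)=1\}$ is a logic containing $\mathbb C_n$. Build $M$ from $L$ and $\Phi$.

By Lemma 3 and $\bigvee W\in L$, a formula $\psi\in\Phi$ is true throughout $M$ iff $v(\psi)=1$. So $\sigma$ is false under $V$ in the powerset algebra of $(W,R)$. This algebra belongs to $\mathcal K$ by Lemmas 1 and 4.

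The embedding follows from the standard fact that a model of the universal theory of a class embeds in an ultraproduct of members of that class [4, Section V.2]. ∎
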